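\documentclass[10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kar}{Kar}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\Prop}{\mathbf{P}}
\newcommand{\Proph}{\hat{\mathbf{P}}}
\newcommand{\Kb}{\mathbf{K}^b}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\bV}{{\textstyle\bigwedge}}
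\newcommand{\cl}[1]{\langle #1\rangle}

\title{Annular foams, one circle at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gorsky and Wedrich that identifies the Karoubi completion of the positive annular foam category with the free symmetric monoidal Karoubian category on an object with an endomorphism. Foams between essential circles are determined by an induction on the color of the outermost circle. This replaces the current algebras, light leaves and derived methods of earlier proofs.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Closed braids in the annulus, taken modulo the HOMFLY-PT skein relation, span a commutative algebra. By work of Turaev \cite{Tur}, it is a copy of the ring of symmetric functions. In the language of webs, the essential circle of color $k$ plays the role of the elementary symmetric function $e_k$.

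Queffelec and Rose \cite{QR2} lifted this algebra to a category of annular webs and foams, which receives the Khovanov--Rozansky complexes of closed braids. Gorsky and Wedrich \cite{GW} then lifted Turaev's theorem, with Schur functors in place of Schur functions. The purpose of this paper is to give an elementary proof of their result.

\subsection{The main theorem}

Let $\CA$ be the graded additive $\C$-linear category of positive annular webs and foams, which is called $\mathrm{A}\mathbf{Foam}^+$ in \cite{GW}. We write $C_k$ for the essential circle of color $k$. Let $\Prop$ be the free graded additive $\C$-linear symmetric monoidal category on an object $E$ with an endomorphism $x$ of degree two. Thus there are no nonzero maps between different tensor powers of $E$, and the graded endomorphism algebra of $E^{\otimes n}$ is
\[
A_n=\C[x_1,\dots,x_n]\rtimes \C[S_n].
\]
We put $\Proph=\Kar(\Prop)$ and write $\Kb$ for bounded homotopy categories.

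\begin{thm}[{\cite[Theorems 1.1 and 1.2]{GW}}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] There is a graded monoidal equivalence $\Phi\colon\Proph\to\Kar(\CA)$ such that $\Phi(E)=C_1$, the morphism $\Phi(x)$ is the dotted cylinder, and $\Phi(\bV^kE)\cong C_k$ for all $k$.
\item[(b)] In $\Kar(\CA)$, each web is a finite direct sum of grading shifts of Schur functors of $C_1$.
\item[(c)] The inclusion $\CA\to\Kar(\CA)$ induces an equivalence $\Kb(\CA)\simeq\Kb(\Proph)$.
\end{enumerate}
\end{thm}

\subsection{Foams between circles}

The difficult point is that $\Phi$ is full. This amounts to the following theorem of Queffelec, Rose and Sartori, which we reprove in Section~\ref{sec:morphisms}.

\begin{thm}[{\cite[Theorem 3.2]{QRS}}]\label{thm:round}
The morphisms between collections of essential circles are generated, under composition, tensor product and linear combination, by the rotationally symmetric merge and split foams and the decorated cylinders.
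\end{thm}

The proof of Theorem~\ref{thm:main} in \cite{GW} quotes this result, together with a description of these morphisms by current algebras that rests on the computation of traces of categorified quantum groups by Beliakova--Habiro--Lauda--Webster \cite{BHLW}. One can instead obtain $\End(C_1^{\otimes n})$ from the trace of the Hecke category. Elias and Lauda \cite{EL} compute this trace from the double leaves basis theorem \cite{Lib,EW}, and Gorsky--Hogancamp--Wedrich \cite{GHW} compute it using Rouquier complexes and Hochschild homology of dg categories. There is also a geometric approach of Ho and Li \cite{HL}. These works go further than we do, since they treat other Coxeter types or derived traces.

Our proof of Theorem~\ref{thm:round} needs neither a basis nor a generating set for the spaces of foams. Cut an annular foam along a radial half-plane, and straighten the web on the cut. There are two possibilities. If the web passes through an outermost color larger than those at both of its ends, then by adjunction the foam factors through collections of circles with a larger outermost color. Otherwise one outer sheet runs through the whole foam, and it can be peeled off because power sums are additive. In either case an induction applies.

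To our knowledge, this induction is new. The other ingredients are known, and we include their proofs. Lemma~\ref{lem:straight} and Proposition~\ref{prop:objects} are a form of the annular evaluation algorithm of \cite{QR2,QRS}, in which we keep track of the outermost color. Faithfulness is detected on a polynomial representation, as in \cite{GW}. We obtain this representation from the action of a trace on a center, as in \cite{BGHL,EL}. Apart from the set-up and textbook algebra, we quote only the local isomorphisms in Proposition~\ref{prop:local}.

\subsection{Organization of the paper}

In Section~\ref{sec:webs} we recall the definition of $\CA$. In Section~\ref{sec:reduction} we simplify its objects and morphisms and prove Theorem~\ref{thm:round}. In Section~\ref{sec:free} we construct $\Phi$ and prove Theorem~\ref{thm:main}.

\section{Webs and their traces}\label{sec:webs}

As in \cite[Sections 4.4 and 7.1]{GW}, we regard foams between upward webs as maps of singular Bott--Samelson bimodules, and $\CA$ as the horizontal trace of the resulting 2-category. For the dictionary between foams and bimodule maps see \cite[Appendix A]{HRW}, \cite{KRW} and Remark~\ref{rem:foams}.

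\subsection{Webs}

Let $\Sym_k=\C[x_1,\dots,x_k]^{S_k}$, with $\deg x_i=2$. For a sequence $a=(a_1,\dots,a_r)$ of nonnegative integers, put $R^a=\Sym_{a_1}\otimes\cdots\otimes\Sym_{a_r}$. Entries and edges of color zero may be erased. A web $Z\colon a\to b$ is a graded $(R^b,R^a)$-bimodule built from the identities $\one_k=\Sym_k$, the merges $\sM_{j,k}\colon(j,k)\to(j+k)$ and the splits $\sS_{j,k}\colon(j+k)\to(j,k)$. Both $\sM_{j,k}$ and $\sS_{j,k}$ are the ring $R^{(j,k)}$, up to shift. The composite $Z'Z$ is the tensor product over the middle ring, with $Z$ applied first. Placing webs side by side is the tensor product over $\C$, written $\boxtimes$. Each web is free of finite rank over either of its two rings.

Throughout, $\Hom$ includes maps of all degrees. We say that an object is \emph{covered} by a family of objects if it is a direct summand of a finite sum of shifts of members of the family. This notion is transitive.

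On two neighboring edges, the \emph{rung} $\sR\colon(j,k)\to(j-1,k+1)$ splits an edge of color $1$ off the left one and merges it into the right one. Its mirror image is $\sL\colon(j,k)\to(j+1,k-1)$. A composite of rungs that passes through a negative color is zero.

\begin{prop}\label{prop:local}
The following hold, up to grading shifts of the summands.
\begin{enumerate}
\item[(a)] Merges are associative and splits are coassociative, up to isomorphism.
\item[(b)] $\sM_{j,k}\sS_{j,k}$ is a direct sum of $\binom{j+k}{j}$ copies of $\one_{j+k}$.
\item[(c)] On $(j,k)$ we have $\sL\sR\cong\sR\sL\oplus\one^{\oplus(j-k)}$ if $j\ge k$, and $\sR\sL\cong\sL\sR\oplus\one^{\oplus(k-j)}$ if $k\ge j$.
\item[(d)] The web $U^*$ obtained by reading $U$ backwards is both left and right adjoint to $U$.
\end{enumerate}
\end{prop}

Part (a) is immediate. Parts (b) and (d) hold because $R^{(j+k)}\subset R^{(j,k)}$ is a Frobenius extension of rank $\binom{j+k}{j}$. Part (c) is the simplest square switch isomorphism; see \cite{QR1} or \cite[Theorem 3.30]{RW}.

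\subsection{Annular closures}

We spell out the horizontal trace, following \cite{BHLZ}.

\begin{defi}
The objects of $\CA$ are finite sums of shifts of closures $\cl X$ of webs $X\colon a\to a$. For $X'\colon b\to b$, the space $\Hom(\cl X,\cl{X'})$ is spanned by symbols $[Z,f]$, where $Z\colon a\to b$ is a web and $f\colon ZX\to X'Z$. The symbol is linear in $f$ and has the degree of $f$. We impose the relation
\begin{equation}\label{eq:trace}
[Z,(X'g)\circ h]=[Z',h\circ(gX)]\qquad\text{for } g\colon Z'\to Z,\quad h\colon ZX\to X'Z'.
\end{equation}
Composition is $[Z',f']\,[Z,f]=[Z'Z,(f'Z)\circ(Z'f)]$, and the tensor product is induced by $\boxtimes$.
\end{defi}

Here $Z$ is the web on the radial cut. Closure is a functor via $f\mapsto[\one_a,f]$, so it preserves coverings. The object $C_a=\cl{\one_a}$ is a collection of circles, and we think of the last one as outermost.

A morphism $C_a\to C_b$ is a sum of symbols $[Z,f]$ with $f\in\End(Z)$. If $\id_Z=\sum_i\pi_i\iota_i$ with $\iota_i\colon Z\to Z_i$ and $\pi_i\colon Z_i\to Z$, then \eqref{eq:trace} gives
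\begin{equation}\label{eq:additive}
[Z,f]=\sum_i[Z_i,\iota_if\pi_i].
\end{equation}
We abbreviate $[Z]=[Z,\id]$. This class has degree zero, is multiplicative in $Z$, and by \eqref{eq:additive} is additive in $Z$ and insensitive to shifts. The generators in Theorem~\ref{thm:round} are
\[
m_{j,k}=[\sM_{j,k}],\qquad s_{j,k}=[\sS_{j,k}],\qquad p=[\one_k,p]\quad\text{for }p\in\Sym_k.
\]
We call a morphism \emph{round} if it lies in the linear monoidal subcategory that they generate.

The next lemma is a formal consequence of duality.

\begin{lem}\label{lem:bend}
Let $U\colon a\to c$ and $V\colon c\to b$ be webs.
\begin{enumerate}
\item[(a)] If $a=b$, then $\cl{VU}$ is covered by $\cl{UV}$.
\item[(b)] For every $f\in\End(VU)$, the morphism $[VU,f]\colon C_a\to C_b$ factors through $\cl{UU^*}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) This is the isotopy that carries $U$ around the annulus. In formulas, take $\eta\colon\one_c\to UU^*$ and $\varepsilon\colon U^*U\to\one_a$ with $(U\varepsilon)\circ(\eta U)=\id_U$. By \eqref{eq:trace},
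\[
[U^*,(V\eta)\circ(\varepsilon V)]\,[U,\id_{UVU}]
=[U^*U,(V\eta U)\circ(\varepsilon VU)]
=[\one_a,(VU\varepsilon)\circ(V\eta U)]=\id_{\cl{VU}}.
\]

(b) The other adjunction gives $\eta\colon\one_a\to U^*U$ and $\varepsilon\colon UU^*\to\one_c$ with $(\varepsilon U)\circ(U\eta)=\id_U$. The composite
\[
C_a\xrightarrow{\ [U,\,U\eta]\ }\cl{UU^*}\xrightarrow{\ [V,\,(V\varepsilon)\circ(fU^*)]\ }C_b
\]
is the class of $(V\varepsilon U)\circ(fU^*U)\circ(VU\eta)=(V\varepsilon U)\circ(VU\eta)\circ f=f$.
\end{proof}

\section{The outermost circle}\label{sec:reduction}

In this section we use one straightening lemma twice: first for an annular web, and then for the web on the radial cut of a foam.

\subsection{Ladders}

Fix the winding number $n\ge1$. A \emph{weight} is a sequence of $n$ nonnegative integers with sum $n$. Every composition of $n$ becomes a weight when we add zeros on the left. Let $\sR_i$ and $\sL_i$ be the rungs between the positions $i$ and $i+1$. As in \cite{CKM}, a composite of rungs is called a \emph{ladder}. We call a ladder \emph{straight} if it has the form
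\[
a\xrightarrow{\ U\ }c\xrightarrow{\ V\ }b,
\]
where $U$ is a word in the $\sR_i$ and $V$ is a word in the $\sL_i$. Either word may be empty. Note that $c_n\ge\max(a_n,b_n)$.

\begin{lem}\label{lem:straight}
Let $a$ and $b$ be weights. Every web $a\to b$ is covered by straight ladders from $a$ to $b$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:local}(a,b), the ladder $\sR^j\colon(j,k)\to(0,j+k)$ is a sum of $j!$ shifts of $\sM_{j,k}$. Likewise $\sL^j\colon(0,j+k)\to(j,k)$ is a sum of $j!$ shifts of $\sS_{j,k}$. For $k=0$ these ladders move an edge to a vacant neighboring position. A horizontal slice of a web has at most $n$ edges, so there is room to realize each vertex in turn. Hence the web is covered by a ladder from $a$ to $b$.

A ladder that is not straight has a subword $\sR_i\sL_j$. If $i\ne j$, this is isomorphic to $\sL_j\sR_i$, trivially or by Proposition~\ref{prop:local}(a). If $i=j$, it is covered by $\sL_i\sR_i$ and the identity, by Proposition~\ref{prop:local}(c). We conclude by induction on the length of the word, and then on the number of pairs in which an $\sR$ stands to the left of an $\sL$.
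\end{proof}

\subsection{Objects}

\begin{prop}\label{prop:objects}
Let $a$ be a weight and $X\colon a\to a$ a web. Then $\cl X$ is covered by the objects $C_d$, where $d$ ranges over the weights with $d_n\ge a_n$.
\end{prop}

\begin{proof}
We use downward induction on $h(a)=\sum_i ia_i\le n^2$. By Lemma~\ref{lem:straight}, we may assume that $X=VU$ is straight, with middle weight $c$. Each $\sR_i$ raises $h$ by one and each $\sL_i$ lowers it by one, so $U$ and $V$ both have length $h(c)-h(a)$. If this is zero, then $\cl X=C_a$. Otherwise $\cl X$ is covered by $\cl{UV}$, by Lemma~\ref{lem:bend}(a). The induction hypothesis applies to $UV\colon c\to c$, and $c_n\ge a_n$.
\end{proof}

\subsection{Morphisms}\label{sec:morphisms}

The following lemma says that merging an outer edge into a web creates no new endomorphisms. It is a bimodule counterpart of the removal of a digon with opposite orientations.

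\begin{lem}\label{lem:peel}
Let $Z=(\one\boxtimes\sM_{j,k})(Y\boxtimes\one_k)$ or $Z=(Y\boxtimes\one_k)(\one\boxtimes\sS_{j,k})$, where $Y$ is a web. Then $\End(Z)=\End(Y)\otimes\Sym_k$.
\end{lem}

\begin{proof}
In the first case, $Z$ is the bimodule $Y\otimes\Sym_k$, with the left action of $\Sym_j\otimes\Sym_k$ restricted to $\Sym_{j+k}$. The power sum $p_r\in\Sym_{j+k}$ acts by $p_r\otimes1+1\otimes p_r$, and the second term is part of the right action. So an endomorphism of $Z$ commutes with both terms separately. Since power sums generate $\Sym_j$ and $\Sym_k$, it is an endomorphism of $Y\boxtimes\one_k$. Finally, $\End(Y\boxtimes\one_k)=\End(Y)\otimes\Sym_k$ because $Y$ is finitely generated. For the second case, exchange the left and right actions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
We show that every $[Z,f]\colon C_a\to C_b$ is round, by induction on the winding number $n$. The case $n=0$ is trivial. For $n\ge 1$, write $a$ and $b$ as weights with $a_n,b_n>0$. We use a second, downward, induction on the larger of the two outermost colors,
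\[
\ell=\max(a_n,b_n)\le n.
\]
By Lemma~\ref{lem:straight} and \eqref{eq:additive}, we may assume that $Z=VU$ is straight. Its middle weight $c$ satisfies $c_n\ge\ell$.

Suppose that $c_n>\ell$. By Lemma~\ref{lem:bend}(b), our morphism factors through the closure of $UU^*\colon c\to c$. By Proposition~\ref{prop:objects}, it is therefore a sum of composites $C_a\to C_d\to C_b$ with $d_n\ge c_n>\ell$. Both factors of each composite are round, by the induction on $\ell$.

Suppose that $c_n=\ell$, so that $c_n=b_n$ or $c_n=a_n$. If $c_n=b_n$, then $\sL_{n-1}$ does not occur in $Z$, so the last edge only receives rungs. By associativity we can merge these rungs with each other first, and with the last edge at the very end. That is,
\[
Z\cong(\one\boxtimes\sM_{\ell-k,k})(Y\boxtimes\one_k),\qquad k=a_n>0,
\]
where $Y$ is the same word as $Z$, applied to $(a_1,\dots,a_{n-1},0)$. By Lemma~\ref{lem:peel}, $[Z,f]$ is a sum of terms
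\[
(\id\otimes m_{\ell-k,k})\circ([Y,g]\otimes p),\qquad g\in\End(Y),\quad p\in\Sym_k.
\]
Each $[Y,g]$ is round, since its winding number is $n-k<n$. If $c_n=a_n$, then $\sR_{n-1}$ does not occur. In this case $Z\cong(Y\boxtimes\one_k)(\one\boxtimes\sS_{\ell-k,k})$ with $k=b_n>0$, and we conclude in the same way.
\end{proof}

\begin{rem}\label{rem:foams}
Little is concealed by working with bimodules. Take a 2-category of foams in which Proposition~\ref{prop:local} holds, together with its 2-functor to bimodules. Suppose only that this functor is bijective on each $\End(\one_a)$, so that foams on parallel sheets reduce to decorations. Call $X\colon a\to a$ good if the functor is bijective on $\Hom(\one_a,X)$. A web covered by good webs is good, and adjunction gives
\[
\Hom(\one_a,VU)\cong\Hom(V^*,U)\cong\Hom(\one_c,UV)
\]
up to shift, compatibly with the functor. The induction in Proposition~\ref{prop:objects} now shows that every $X$ is good. Since $\Hom(Z,Z')\cong\Hom(\one_a,Z^*Z')$, the functor is bijective on all spaces of foams. The use of annular evaluation to prove this dictionary is due to Khovanov--Robert--Wagner \cite{KRW}.
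\end{rem}

\section{The free symmetric monoidal category}\label{sec:free}

It remains to express round morphisms through dots and permutations.

\subsection{Permuting circles}

Let $m_k\colon C_1^{\otimes k}\to C_k$ and $s_k\colon C_k\to C_1^{\otimes k}$ be the iterated merge and split, and put $u_k=s_km_k$. On $C_1^{\otimes n}$, let $x_i$ be the dot on the $i$-th circle, let $\beta_i$ be $u_2$ acting on the circles $i$ and $i+1$, and put $\sigma_i=1-\beta_i$. We let $u_k$ act on the first $k$ circles. Proposition~\ref{prop:local}(a,b) gives
\begin{equation}\label{eq:digon}
m_ks_k=k!,\qquad \beta_is_k=2s_k\quad(1\le i<k).
\end{equation}
For $k\ge2$, Proposition~\ref{prop:local}(c) on $(k-1,1)$ gives
\[
(m_{k-2,1}\otimes\id)(\id\otimes u_2)(s_{k-2,1}\otimes\id)=s_{k-1,1}m_{k-1,1}+(k-2).
\]
Compose with $s_{k-1}\otimes\id$ on the left and with $m_{k-1}\otimes\id$ on the right, and write the identity of $C_{k-2}$ as $m_{k-2}s_{k-2}/(k-2)!$. This yields the usual recursion for antisymmetrizers:
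\begin{equation}\label{eq:recursion}
\tfrac{1}{(k-2)!}\,u_{k-1}\beta_{k-1}u_{k-1}=u_k+(k-2)u_{k-1}.
\end{equation}

\begin{lem}\label{lem:functor}
The elements $x_i$ and $\sigma_i$ define a graded monoidal functor $\Phi\colon\Prop\to\CA$ with $\Phi(E)=C_1$.
\end{lem}

\begin{proof}
We check the defining relations of $A_n$. Generators on disjoint sets of circles commute. By \eqref{eq:digon} we have $\beta_i^2=2\beta_i$, so $\sigma_i^2=1$. The case $k=3$ of \eqref{eq:recursion} and its mirror image give
\[
\beta_1\beta_2\beta_1-\beta_1=u_3=\beta_2\beta_1\beta_2-\beta_2,
\]
which is equivalent to $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$.

Let $R=\C[x_1,x_2]$ and $B=R\otimes_{\Sym_2}R$, so that $\beta_1=[B]$. Consider the multiplication $\mu\colon B\to R$ and the bimodule map $\Delta\colon R\to B$ with $\Delta(1)=x_1\otimes1-1\otimes x_2$. By \eqref{eq:trace},
\[
x_1\beta_1-\beta_1x_2=[B,\Delta\mu]=[R,\mu\Delta]=x_1-x_2,
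\]
that is, $x_1\sigma_1=\sigma_1x_2$. The resulting homomorphisms $A_n\to\End(C_1^{\otimes n})$ preserve degrees and tensor products by construction.
\end{proof}

\begin{lem}\label{lem:faithful}
The functor $\Phi$ is faithful.
\end{lem}

\begin{proof}
To $[Z,f]\colon C_a\to C_b$ we assign the linear map
\[
R^a\to R^b,\qquad p\mapsto\tr_{R^b}\bigl(z\mapsto f(z)p\bigr),
\]
where the trace is taken on the free left $R^b$-module $Z$. This respects \eqref{eq:trace} by cyclicity. It also respects composition. Indeed, let $(z_i)$ be a basis of $Z$ and write $f(z_i)p=\sum_jp_{ij}z_j$. Then the operator for $[Z',f']\,[Z,f]$ on $Z'Z=\bigoplus_iZ'\otimes z_i$ has diagonal blocks $z'\mapsto f'(z')p_{ii}$.

We obtain an action of $\End(C_1^{\otimes n})$ on $\C[x_1,\dots,x_n]$. The dots act by multiplication. The element $\beta_i$ acts by the trace of a quadratic extension, which is $1+(i\ \,i{+}1)$. Hence $\Phi(w)$ acts by $\mathrm{sgn}(w)\,w$ for $w\in S_n$. This action of $A_n$ is faithful, since distinct automorphisms of a domain are linearly independent over it.
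\end{proof}

From now on we regard $A_n$ as a subalgebra of $\End(C_1^{\otimes n})$.

\begin{lem}\label{lem:wedge}
We have $u_k=k!\,\mathbf e_k$, where $\mathbf e_k\in\C[S_k]$ is the idempotent of the sign representation. In particular, $s_k$ and $m_k/k!$ identify $C_k$ with the image of $\mathbf e_k$.
\end{lem}

\begin{proof}
By \eqref{eq:recursion} and induction, $u_k\in\C[S_k]$. The sign character sends $\beta_i$ to $2$, so by the same recursion it sends $u_k$ to $k!$. Finally, $\sigma_iu_k=-u_k$ for $1\le i<k$ by \eqref{eq:digon}, so $u_k$ is a multiple of $\mathbf e_k$.
\end{proof}

\subsection{The equivalence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) For a composition $a$ of $n$, put $\bar m_a=\bigotimes_im_{a_i}$ and $\bar s_a=\bigotimes_is_{a_i}$. Consider the morphisms $g\colon C_a\to C_b$ with $\bar s_b\,g\,\bar m_a\in A_n$. They are closed under linear combinations and tensor products. They are closed under composition because $\bar m_b\bar s_b$ is a nonzero scalar. By Lemma~\ref{lem:wedge} they include $m_{j,k}$, $s_{j,k}$ and $p\in\Sym_k$, for which $\bar s_b\,g\,\bar m_a$ equals $u_{j+k}$, $u_{j+k}$ and $p\,u_k$ respectively. By Theorem~\ref{thm:round} they therefore include all morphisms. Taking $a=b=(1,\dots,1)$, we see that $\Phi$ is full.

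Thus $\Phi$ extends to a fully faithful monoidal functor $\Proph\to\Kar(\CA)$, whose essential image is closed under sums, shifts and summands. By Lemma~\ref{lem:wedge}, $\Phi(\bV^kE)\cong C_k$, so this image contains every $C_a$. By Proposition~\ref{prop:objects} it contains every object.

(b) The part of $\Proph$ of winding number $n$ is the category of finitely generated graded projective $A_n$-modules. The algebra $A_n$ is nonnegatively graded, and its degree zero part $\C[S_n]$ is semisimple. By the graded Nakayama lemma, each such module is induced from a graded representation of $S_n$. It is therefore a sum of shifts of Schur functors $\mathbb S^\lambda(E)$.

(c) The functor $\Kb(\CA)\to\Kb(\Kar(\CA))$ is fully faithful, so its essential image is closed under shifts and cones. By (b), it suffices to show that this image contains $T_\lambda=\Phi(\mathbb S^{\lambda^t}(E))$ for every partition $\lambda$. Young's rule gives
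\[
C_\lambda\cong\Phi\bigl(\bV^{\lambda_1}E\otimes\bV^{\lambda_2}E\otimes\cdots\bigr)\cong T_\lambda\oplus T',
\]
where $T'$ is a sum of objects $T_\mu$ with $\mu>\lambda$ in the dominance order. By downward induction $T'$ lies in the essential image, and hence so does $T_\lambda\simeq\Cone(T'\to C_\lambda)$.
\end{proof}

\end{document}
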